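# Table of ladder integrals. Five-point diagrams with exact masses at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the planar ladder integrals for $e\mu\to e\mu\gamma$ and radiative Bhabha scattering, with any number of photons exchanged before and after the emission. Both fermion masses are kept exactly. Scalar and vector integrals of all loop orders follow from one explicit generating function. At $L$ loops they reduce, with the one-loop coefficients, to five multiple polylogarithmic functions of uniform weight $2L$. A two-loop entry is also given in the high-energy limit.

## 1 Introduction

Arbuzov, Belitsky, Kuraev and Shaikhatdenov [1] tabulated the one-loop integrals for these processes up to terms of order $m^2/p_ip_j$. The central entries of their table are the pentagon and its five boxes. We extend these entries to any number of loops, without expanding in the masses.

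At one loop the exact mass dependence is known [2, 3]. At two loops, massive five-point integrals are computed family by family, recently for $t\bar t\gamma$ production [4]. The latest two-loop QED calculation of a radiative process with exact electron mass that we know of treats the four-point integrals of $e^+e^-\to\gamma\gamma^*$ numerically [5]. All-loop ladders containing a pentagon are known for massless propagators [6]. We know of no earlier evaluation of the integrals below for any $L\ge2$.

Several ingredients come from earlier work. The integration over a massless rung is that of the Wick–Cutkosky model [7]. The eigenvalue problem for the infrared exponent, and its solution in polylogarithms, are known from the cusped Wilson line [8]. Overlaps of such eigenfunctions were used for three-cusp correlators in [9]. Our formula is a relativistic ladder analogue of the Sommerfeld–Nordsieck bremsstrahlung integral [10].

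We consider uncrossed ladders with scalar propagators and a numerator $1$, $k^\mu$ or $k^2$ in the radiating loop. Complete QED amplitudes require further integrals. The photon mass $\lambda$ is given to the two outer rungs, as in [11]. This makes all the integrals finite, and at one loop it is the prescription of [1].

Section 2 lists the results. The generating function is derived in Section 3 and reduced to polylogarithms in Section 4.

## 2 Five-point ladder diagrams

Process: $e(p_1)\,\mu(p_2)\to e(p_1')\,\mu(p_2')\,\gamma(k_1)$, with masses $m$ and $\mu$. For Bhabha scattering put $\mu=m$.

### 2.1 Notations

As in [1], $s=(p_1+p_2)^2$, $s_1=(p_1'+p_2')^2$, $q=p_2'-p_2$, $t=q^2$, $\chi_1=2p_1k_1$ and $\chi_1'=2p_1'k_1$. We rescale the denominators of [1]:

$$
d_1=\frac{m^2-(p_1-k)^2}{m},\qquad d_2=\frac{m^2-(p_1-k_1-k)^2}{m},\qquad d_3=\frac{\mu^2-(p_2+k)^2}{\mu},
$$
$$
d_4=\lambda^2-(q-k)^2,\qquad d_5=\lambda^2-k^2 .
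$$

Invariants:

$$
c=\cos\phi=\frac{m^2+\mu^2-s}{2m\mu},\qquad c'=\cos\phi'=\frac{m^2+\mu^2-s_1}{2m\mu},\qquad \rho=e^{i\phi},\qquad \Delta=\rho-\frac1\rho,
$$
$$
\xi=\frac{\chi_1}{m},\qquad \xi'=-\frac{\chi_1'}{m},\qquad T=-t,\qquad Y_0=\frac{\xi\xi'}{T}=2+y_0+\frac1{y_0}.
$$

A prime never denotes a derivative. The *mirror map* exchanges $d_1\leftrightarrow d_2$, $d_4\leftrightarrow d_5$, and primed with unprimed quantities.

The ladder with $n$ rungs before the emission is

$$
\Psi_1=\frac1{d_5},\qquad \Psi_{n+1}(k)=\int\frac{d^4l}{i\pi^2}\,\frac{\Psi_n(l)}{[-(k-l)^2]\,d_1(l)\,d_3(l)} .
$$

Its mirror image $\Psi'_{n'}$ is the ladder after the emission. For $N$ in the span of $1,k^\mu,k^2$ we define

$$
I_{nn'}[N]=\int\frac{d^4k}{i\pi^2}\,\frac{N\,\Psi_n\Psi'_{n'}}{d_1d_2d_3}.\tag{1}
$$

This integral has $L=n+n'-1$ loops and $3L+2$ propagators. In the notation of [1], $I_{11}[1]=-m^2\mu\,I_{12345}$, and the $I_{11}[d_j]$ are proportional to the five boxes.

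The proofs, including the error estimate, are given in the domain

$$
0<c,c'<1,\qquad \xi,\xi',T>0.\tag{2}
$$

Physical values are obtained by the usual continuation $s+i0$, $s_1+i0$, $\chi_1'+i0$.

### 2.2 Functions of one ladder

Let $g$ count the rungs, and put $R(z)=1+2cz+z^2$ and $D=z\partial_z$. Define $u(z)$ and $\gamma(g)$ by

$$
D(D+\gamma)u=-\frac{gz}{R(z)}\,u,\qquad u(0)=1,\qquad \gamma u(1)+2Du(1)=0,\tag{3}
$$

with $u$ regular at $z=0$ and $\gamma(0)=0$. The first two conditions amount to the Volterra equation

$$
u(0)=1,\qquad \partial_zu(z)=-g\int_0^1dv\,v^\gamma\,\frac{u(vz)}{R(vz)}.\tag{4}
$$

Its solution on $[-1,1]$ is analytic in small $g$ and $\gamma$. The third condition fixes $\gamma(g)$ by the implicit function theorem.

The function $z^{\gamma/2}u(z)$ obeys an equation invariant under $z\to1/z$ and is stationary at $z=1$, so it is itself invariant. We may therefore define

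$$
f(z)=z^\gamma u(z)=u(1/z).
$$

It satisfies

$$
D(\gamma-D)f=\frac{gz}{R}f,\qquad f(\infty)=1,\qquad \int_0^\infty\frac{f\,dz}{R}=\frac\gamma g.\tag{5}
$$

The photon mass enters only through

$$
{\cal Z}=Z\,\frac{\pi\gamma}{\sin\pi\gamma}\Big(\frac{T}{\lambda\xi'}\Big)^{\gamma},\qquad
Z=\frac{(2\sin\phi)^\gamma\,u(1)\,u(-1)}{1+\gamma\int_0^1dz\,z^{\gamma-1}(u^2-1)},\tag{6}
$$

and its mirror image ${\cal Z}'$. To first order in $g$, with $L_\rho=\ln\rho$,

$$
\gamma=\frac{2g}{\Delta}L_\rho,\qquad u=1+\frac g\Delta\big[{\rm Li}_2(-\rho z)-{\rm Li}_2(-z/\rho)\big],\qquad Z=1+\frac g\Delta Z_1,
$$
$$
Z_1=2L_\rho\ln(2\sin\phi)+\tfrac12\big[{\rm Li}_2(\rho^2)-{\rm Li}_2(\rho^{-2})\big].
$$

### 2.3 Four propagators in the radiating loop

The two ladders are joined by

$$
\Phi(z,z')=f(z)f'(z')+\int_0^1dv\,\big[f((1-v)z)-f(z)\big]\,\partial_vf'(vz').\tag{7}
$$

For positive couplings this is the convolution of two distribution functions. Hence $\Phi$ is mirror symmetric. Put

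$$
Y=zz'+2cz'+2c'z+\frac{(z+z')^2}{zz'},\qquad \kappa=\frac{Y}{Y_0},
$$
$$
h_0={}_2F_1(1+\gamma,1+\gamma';1;1-\kappa),\qquad h_1={}_2F_1(1+\gamma,1+\gamma';2;1-\kappa).
$$

**Theorem 1.** *There is $\delta>0$ such that, for all $n,n'\ge1$,*

$$
I_{nn'}[N]=\big[g^{n-1}g'^{\,n'-1}\big]\ {\cal Z}{\cal Z}'M[N]+O(\lambda^\delta).\tag{8}
$$

*The bracket denotes a Laurent coefficient. The function $M[N]$ does not depend on $\lambda$, and $gg'M[N]$ is analytic near $g=g'=0$. For small positive couplings, the functions $M_j=M[d_j]$ are*

$$
\begin{aligned}
M_1&=\frac1{\xi\xi'}\int_0^\infty\!\!\int_0^\infty\frac{dz\,dz'}{z'}\;h_1\,(\gamma-D)\Phi,\\
M_3&=\frac1{\xi\xi'}\int_0^\infty\!\!\int_0^\infty\frac{dz\,dz'}{zz'}\;h_1\,(D+D')\Phi,\\
M_5&=\frac T{\xi\xi'^2}\int_0^\infty\!\!\int_0^\infty\frac{dz\,dz'}{z'}\;(h_0+\gamma h_1)\,\Phi .
\end{aligned}\tag{9}
$$

*$M_2$ and $M_4$ are the mirror images of $M_1$ and $M_5$.*

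Equations (25) and (26) below give these integrals in a form that can be expanded in $g,g'$ under the integral sign.

We call a function *pure of weight $k$* if it is a $\mathbb Q$-linear combination of products of Goncharov polylogarithms with algebraic arguments, of total weight $k$. The constant $i\pi$ has weight one.

**Theorem 2.** *Let*

$$
A_1=T\Delta',\quad A_2=T\Delta,\quad A_3=T(y_0-1/y_0),\quad A_4=\xi\Delta,\quad A_5=\xi'\Delta'.
$$

*For generic invariants, $A_j\,\Delta^{n-1}\Delta'^{\,n'-1}I_{nn'}[d_j]$ is pure of weight $2L$, up to $O(\lambda^\delta)$.*

### 2.4 Pentagon: scalar and vector integrals

The one-loop reduction [3] holds unchanged at every loop order:

$$
I_{nn'}[N]=\sum_{i,j}N_i\,(S^{-1})_{ij}\,I_{nn'}[d_j]+O(\lambda^\delta),\qquad
S=\begin{pmatrix}2&2&2c&\xi'&0\\2&2&2c'&0&\xi\\2c&2c'&2&0&0\\ \xi'&0&0&0&T\\0&\xi&0&T&0\end{pmatrix}.\tag{10}
$$

Here $\det S=2T^2[Y_0^2+4Y_0(cc'-1)+4(c-c')^2]$ is assumed not to vanish. The numbers $N_i$ are defined in Section 3.1. In particular,

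$$
N=1:\ \ N_i=\Big(\frac1m,\frac1m,\frac1\mu,1,1\Big),\qquad
N=k^\nu:\ \ N_i=\Big(\frac{p_1}m,\frac{p_1-k_1}m,-\frac{p_2}\mu,q,0\Big)^\nu .
$$

### 2.5 One- and two-loop entries

At $g'=0$ we have $\Phi=f(z)$ and $h_1=(1-\kappa^{-\gamma})/[\gamma(\kappa-1)]$. Put $r=z/z'$, $L_0=\ln(T/\lambda\xi')$ and

$$
J_k(z)=\int_0^\infty\frac{dr}{r}\,\frac{\ln^k\kappa}{\kappa-1},\qquad \kappa=\frac{r+2+2c'z+R(z)/r}{Y_0}.
$$

Expanding (8) and using $\int df=1$, we find, with exact masses,

$$
\begin{aligned}
\xi\xi'\,I_{11}[d_3]&=J_1(0),\\
\Delta\,\xi\xi'\,I_{21}[d_3]&=(Z_1+2L_\rho L_0)J_1(0)-L_\rho J_2(0)+\int_0^\infty\frac{dz}z\ln\frac{z+\rho}{z+1/\rho}\,\big[J_1(z)-J_1(0)\big].
\end{aligned}\tag{11}
$$

At $g=0$, Eq. (25) gives $M_1=1/(g'T)$. Hence $T\Delta' I_{11}[d_1]=Z_1'+2L_{\rho'}L_0'$.

**High energies.** Let $\rho,\rho',Y_0\to\infty$ at fixed ratios, and put $L_Y=\ln Y_0$ and $l=\ln(\rho/\rho')$. Then

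$$
Z_1\simeq L_\rho^2+\zeta(2),\qquad J_1(0)\simeq L_Y^2+2\zeta(2),\qquad J_2(0)\simeq-\tfrac23L_Y^3+4\zeta(2)L_Y-8\zeta(3).
$$

In the physical region

$$
L_\rho=\ln\frac{s}{m\mu}-i\pi,\qquad L_Y=\ln\frac{\chi_1\chi_1'}{-t\,m^2}-i\pi,\qquad L_0=\ln\frac{-t\,m}{\lambda\chi_1'}+i\pi,\qquad l=\ln\frac s{s_1}.
$$

With these values, $I_{11}[d_3]$ and $I_{11}[d_1]$ reproduce $I_{1245}$ and $I_{2345}$ of [1], including the imaginary parts.

For the two-loop entry we split the integral in (11) at a point with $1/\rho\ll z\ll1$. Below this point

$$
J_1\simeq(L_Y-\ln r_1)(L_Y-\ln r_2)+2\zeta(2),\qquad r_1r_2=1+\rho z,\qquad r_1+r_2=2+\rho'z .
$$

Above it, $J_1$ is a function of $\rho'z/Y_0$ whose Mellin transform is

$$
\big[L_Y-l+\partial_\nu+2\psi(1)-2\psi(\nu)\big]\frac{\pi^2}{\sin^2\pi\nu},
$$

where $\psi$ is the digamma function. The upper part of the integral is read off from the expansion at $\nu=0$.

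The lower part requires $c_k=\int_0\frac{dz}{z}\ln^{k-1}(1+\rho z)\ln r_1\ln r_2$, with powers of $\ln\rho z$ dropped at the upper limit. These integrals vanish at $l=0$. Their $l$-derivatives are rationalized by $(r_1-e^l)(r_2-e^l)=(1-e^l)^2$, which gives

$$
c_1=\tfrac23l^3+\zeta(2)l+2H_{12},\qquad c_2=\tfrac13l^4+\zeta(2)l^2+2\zeta(3)l+4H_{112}+4H_{121}.
$$

The harmonic polylogarithms have argument $1-s_1/s$. They are $H_2={\rm Li}_2$, $H_{21}=\frac12\int_0\ln^2(1-v)\,dv/v$ and $H_{1w}=\int_0H_w\,dv/(1-v)$. Adding the parts, we obtain

$$
\begin{aligned}
\frac{s\chi_1\chi_1'}{m^3\mu}\,I_{21}[d_3]\simeq{}&L_\rho(2L_0-L_\rho)\big(L_Y^2+2\zeta(2)\big)\\
&+L_\rho\Big[\tfrac53L_Y^3+L_Y^2l-L_Yl^2+\tfrac13l^3+2\zeta(2)(L_Y+l)+12\zeta(3)+4H_{12}\Big]\\
&-\tfrac16L_Y^4-\tfrac13L_Y^3l+\tfrac13L_Yl^3-\tfrac16l^4-\zeta(2)L_Y(3L_Y+2l)\\
&-4\zeta(3)l-12\zeta(4)-4H_{112}-4H_{121}.
\end{aligned}\tag{12}
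$$

## 3 Derivation of the generating function

The couplings range over a small complex disc. The letter $C$ denotes constants independent of $g,g',\lambda$. The letter $\varepsilon$ denotes positive exponents that can be made arbitrarily small by shrinking the disc.

### 3.1 Feynman parameters

For $W=-ak^2+2bk+a_0$ put $\langle W,W\rangle=aa_0+b^2$, and extend this to a symmetric bilinear form. Then

$$
\int\frac{d^4k}{i\pi^2}\frac{N}{W^5}=\frac{\langle N,W\rangle}{6\langle W,W\rangle^3},\qquad
\int\frac{d^4l}{i\pi^2}\frac1{[-(k-l)^2]\,W(l)^3}=\frac1{2\langle W,W\rangle\,W(k)}.\tag{13}
$$

Both follow from $\int\frac{d^4k}{i\pi^2}W^{-4}=1/(6\langle W,W\rangle^2)$, the first by differentiation and the second with one Feynman parameter. We use them at real Euclidean momenta, where all denominators are positive. The resulting parametric integral is then continued to the domain (2).

Let $W_{\alpha\beta}=d_5+\alpha d_1+\beta d_3$, so that

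$$
E=\langle W_{\alpha\beta},W_{\alpha\beta}\rangle=\alpha^2+\beta^2+2c\alpha\beta+\lambda^2(1+\alpha/m+\beta/\mu).
$$

Define $w_0=1$ and $w_n(\alpha,\beta)=\int_0^\alpha\int_0^\beta w_{n-1}/E$. The identity $1/(Wd_1d_3)=2\iint_0^\infty d\alpha\,d\beta\,(W+\alpha d_1+\beta d_3)^{-3}$ and (13) give, by induction,

$$
\frac{\Psi_n}{d_1d_3}=2\iint_0^\infty\frac{w_{n-1}\,d\alpha\,d\beta}{W_{\alpha\beta}^3},\qquad
\Psi_{n+1}=\iint_0^\infty\frac{w_{n-1}\,d\alpha\,d\beta}{E\,W_{\alpha\beta}}.
$$

Thus $\sum_n g^{n-1}\Psi_n=\int dw/W_{\alpha\beta}$, where $dw$ is the measure with distribution function $w=\sum_n g^nw_n$. It has a unit atom at the origin.

Now combine the denominators $d_1,d_2,d_3,W'_{\alpha'\beta'},W_{\alpha\beta}$, and let $x_i$ be the total coefficient of $d_i$. With the projective measure $d^4x$,

$$
\sum_{n,n'\ge1}g^{n-1}g'^{\,n'-1}I_{nn'}[N]=2\int d^4x\,\frac{\omega(x)\sum_iN_ix_i}{F^3},\qquad N_i=2\langle N,d_i\rangle.\tag{14}
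$$

Here $\omega$ is the $dw\,dw'$-measure of the set

$$
\alpha x_5\le x_1,\qquad \alpha'x_4\le x_2,\qquad \beta x_5+\beta'x_4\le x_3,
$$

and

$$
F=F_0+\lambda^2(x_4+x_5)\Big(\frac{x_1+x_2}m+\frac{x_3}\mu+x_4+x_5\Big),
$$
$$
F_0=Q+\xi x_2x_5+\xi'x_1x_4+Tx_4x_5,\qquad Q=(x_1+x_2)^2+x_3^2+2cx_1x_3+2c'x_2x_3 .
$$

At each order, the integrand multiplying $N_i$ is positive. The replacements

$$
E\to\lambda^2+\alpha^2+\beta^2+2c\alpha\beta,\qquad F\to F_\lambda=F_0+\lambda^2(x_4^2+x_5^2)
$$

change it by a uniform factor $1+O(\lambda)$. The integrals will be seen to grow only as powers of $\ln\lambda$, so we may make these replacements and evaluate $N_i$ at $\lambda=0$.

Then $N_5=N(0)$, $N_4=N(q)$ and $2\langle d_i,d_j\rangle=S_{ij}$. Since (14) depends on $N$ only through the $N_i$, Eq. (10) follows.

From now on $\alpha,\beta$ are measured in units of $\lambda$, so that

$$
\partial_\alpha\partial_\beta w=\frac{g\,w}{1+\alpha^2+\beta^2+2c\alpha\beta},\qquad w(\alpha,0)=w(0,\beta)=1.\tag{15}
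$$

With $(\alpha,\beta)=(x_1,x_3)/\lambda x_5$ and $(\alpha',\beta')=(x_2,x_3)/\lambda x_4$, the weight is

$$
\omega=w(\alpha,\beta)\,w'(\alpha',\beta')+\int_0^1dv\,\big[w(\alpha,(1-v)\beta)-w(\alpha,\beta)\big]\,\partial_vw'(\alpha',v\beta').\tag{16}
$$

### 3.2 Asymptotics of one ladder

**Lemma.** *Let $w_\infty=Z\alpha^\gamma f(\beta/\alpha)$ and $\Lambda=(\alpha+\beta+1/\alpha+1/\beta)^\varepsilon$. Both $w$ and $w_\infty$ satisfy*

$$
|w|\le C\Lambda,\qquad |\beta\partial_\beta w|\le C\Lambda\min(1,\alpha/\beta).\tag{17}
$$

*For $\alpha,\beta\ge1$,*

$$
|w-w_\infty|+|\beta\partial_\beta(w-w_\infty)|\le C\min(\alpha,\beta)^{-1/4}.\tag{18}
$$

*Proof.* Substitute $\alpha=\sinh\sigma/\sin\phi$ and $\beta=\sinh\tau/\sin\phi$. The denominator in (15) becomes

$$
[\cosh(\sigma+\tau)-c]\,[\cosh(\sigma-\tau)+c]/\sin^2\phi,
$$

and the equation separates:

$$
\partial_\sigma\partial_\tau w=(V+U)w,\qquad V=\frac{g/2}{\cosh(\sigma-\tau)+c},\qquad U=\frac{g/2}{\cosh(\sigma+\tau)-c}.\tag{19}
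$$

The integral of $|V|+|U|$ over either variable is $O(|g|)$. Gronwall's inequality gives $|w|\le e^{\varepsilon\min(\sigma,\tau)}$. Integrating (15) over $\alpha$ gives the second bound in (17). For $w_\infty$, both bounds follow from the two forms of $f$.

By (3), the function $\varphi(x)=e^{-\gamma x/2}u(e^{-x})$ is even, and

$$
w_*=e^{\gamma(\sigma+\tau)/2}\varphi(\sigma-\tau)=e^{\gamma\min(\sigma,\tau)}\,u(e^{-|\sigma-\tau|})
$$

solves (19) with $U$ omitted. Put $a=\partial_\sigma\ln w_*$ and $\bar a=\partial_\tau\ln w_*$. By (4), $|a|\le C|g|\min(1,e^{\tau-\sigma})$, and symmetrically for $\bar a$.

The quantities $P=\partial_\sigma w-aw$ and $\bar P=\partial_\tau w-\bar aw$ obey

$$
\partial_\tau P=Uw-a\bar P,\qquad \partial_\sigma\bar P=Uw-\bar aP,\qquad P|_{\tau=0}=-a,\qquad \bar P|_{\sigma=0}=-\bar a .
$$

We have $\int_0^\infty|Uw|\,d\tau\le Ce^{-\sigma}$ and $\int_0^\infty|a|e^{-\tau/2}d\tau\le C|g|e^{-\sigma/2}$. The integrated system is therefore a contraction in the norm $\sup e^{\sigma/2}|P|+\sup e^{\tau/2}|\bar P|$. Hence $|P|\le Ce^{-\sigma/2}$ and $|\bar P|\le Ce^{-\tau/2}$.

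The derivatives of $w/w_*$ are $P/w_*$ and $\bar P/w_*$, so

$$
w/w_*=C_0(g)+O(e^{-\sigma/3}+e^{-\tau/3}),
$$

with $C_0$ analytic. Also $\partial_\tau(w-C_0w_*)=\bar a(w-C_0w_*)+\bar P$ and $e^\sigma=2\alpha\sin\phi\,[1+O(\alpha^{-2})]$. This proves (18) with $Z=(2\sin\phi)^\gamma C_0$.

We find $C_0$ by Riemann's method, taking $g>0$ and hence $\gamma>0$. By (3),

$$
\tilde w=\varphi(\sigma-\tau)\,e^{-\gamma(\sigma+\tau)/2}\,u(-e^{-\sigma-\tau})
$$

solves the full equation (19). Thus $\partial_\sigma(\tilde w\,\partial_\tau w)=\partial_\tau(w\,\partial_\sigma\tilde w)$. Integrate this over $[0,A]^2$ and let $A\to\infty$. On the outer sides $\tilde w=O(e^{-\gamma A})$, so $w$ may be replaced there by $C_0w_*$. We get

$$
u(1)u(-1)=\tilde w(0,0)=C_0\int_{-\infty}^\infty\varphi\Big(\frac\gamma2\varphi-\partial_x\varphi\Big)dx=C_0\,\gamma\int_0^1z^{\gamma-1}u^2\,dz .
$$

This is (6), and it extends to complex $g$ by analyticity. ∎

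### 3.3 The limit $\lambda\to0$

Set $m=1$ and $X=\max x_i/\min x_i$. Inserting $w_\infty$ and $w'_\infty$ into (16) gives

$$
\omega_\infty=ZZ'\Big(\frac{x_1}{\lambda x_5}\Big)^{\gamma}\Big(\frac{x_2}{\lambda x_4}\Big)^{\gamma'}\Phi\Big(\frac{x_3}{x_1},\frac{x_3}{x_2}\Big).
$$

By (17), the bracket in (16) is at most $C(X/\lambda)^\varepsilon v(1-v)^{-\varepsilon}$. The last factor there is at most $C(X/\lambda)^\varepsilon v^{-1-\varepsilon}\min(1,x_2/vx_3)$. Therefore

$$
|\omega|\le C(X/\lambda)^\varepsilon,\qquad |\omega-w(\alpha,\beta)w'(\alpha',\infty)|\le C(X/\lambda)^\varepsilon(x_2/x_3)^{1/2}.\tag{20}
$$

The same bounds hold for the limiting functions.

**Subtraction.** The terms with $x_1,x_2,x_3$ in (14) need no subtraction. From the term $2x_5\omega/F_\lambda^3$ we subtract

$$
\Sigma_\lambda=\frac{2x_5\,w(\alpha,\beta)\,w'(\alpha',\infty)}{G_\lambda^3}\,\theta(x_5-x_1)\,\theta(x_5-x_3),
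$$
$$
G_\lambda=\lambda^2x_5^2+x_1^2+x_3^2+2cx_1x_3+x_5(\xi x_2+Tx_4).
$$

The term with $x_4$ is treated by the mirror map.

**Domination.** We claim that each resulting integrand is bounded by $C(X/\lambda)^\varepsilon B(x)$, where $\int X^\eta B\,d^4x<\infty$ for some fixed $\eta>0$.

Consider a monomial $\prod x_i^{\nu_i-1}$ of degree one. Suppose $\nu$ is a strictly positive combination of the exponent vectors of $x_1^2$, $x_2^2$, $x_3^2$, $x_2x_5$, $x_4x_5$, $x_1x_4$. These vectors span $\mathbb R^5$, so the weighted arithmetic–geometric mean inequality shows that the monomial is integrable against $X^\eta F_0^{-3}$ for small $\eta$.

- For the monomials $x_1,x_2,x_3$, take the last three coefficients to be $(\frac12,\frac12,\frac12)$. This also covers $x_5$ outside the support of $\Sigma_\lambda$, where $x_5\le x_1+x_3$.
- For the monomial $x_5(x_2/x_3)^{1/2}$ arising from (20), take $(\frac54,\frac34,\frac14)$.
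- On the support of $\Sigma_\lambda$, at $x_5=1$, we have $0\le F_\lambda-G_\lambda\le C(G_0^{3/2}+G_0^2)$. Hence $G_\lambda^{-3}-F_\lambda^{-3}\le CG_0^{-3}\min(1,G_0^{1/2})$, which is integrable there with a factor $X^\eta$.

This proves the claim. It holds equally for the limiting integrands, which have $w_\infty,w'_\infty$ in the numerators and $\lambda=0$ in the denominators.

**Convergence.** By the claim, the region $X>\lambda^{-1/100}$ contributes $O(\lambda^\delta)$ in both cases.

In the remaining region, apply (18) to (16) for $\lambda^{1/2}<v<1-\lambda^{1/2}$, and apply (17) on the two end intervals. This gives $\omega-\omega_\infty=O(\lambda^{1/10})$, and likewise for the numerator of $\Sigma_\lambda$. On the simplex, $F_0^{-3}$ and $G_0^{-3}$ are $O(X^6)$, while $F_\lambda/F_0$ and $G_\lambda/G_0$ are $1+O(\lambda^2X^2)$. The subtracted integrals therefore differ from their limiting forms by $O(\lambda^\delta)$.

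**The subtracted term.** At $x_5=1$, put $x_2=bx_4$, integrate over $x_4$, and use (15):

$$
\int\Sigma_\lambda\,d^4x=\frac{w(1/\lambda,1/\lambda)-1}{g}\int_0^\infty\frac{w'(b/\lambda,\infty)\,db}{(T+\xi b)^2}.
$$

By the Lemma, the last integral equals ${\cal Z}'/(T\xi)+O(\lambda^\delta)$. For $g>0$ the limiting integrand gives the same expression without the $-1$, because $w_\infty$ vanishes on the axes. Consequently (14) equals

$$
{\cal Z}{\cal Z}'M[N]-\frac{N(0)\,{\cal Z}'}{g\,T\xi}-\frac{N(q)\,{\cal Z}}{g'\,T\xi'}+O(\lambda^\delta),\tag{21}
$$

where, for positive couplings,

$$
{\cal Z}{\cal Z}'M[N]=2\int d^4x\,\frac{\omega_\infty\sum_iN_ix_i}{F_0^3}.
$$

The subtraction continues this integral to complex couplings, with simple poles at $g=0$ and $g'=0$. The second and third terms of (21) contain only the powers $g^{-1}$ and $g'^{-1}$, respectively. The remainder is uniform in the disc, so Cauchy's formula gives (8).

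### 3.4 Integration over the photon parameters

For $N=d_j$ we have $\sum_iN_ix_i=\partial F_0/\partial x_j$. For $j=1,2,3$ and positive couplings, $\omega_\infty$ vanishes at $x_j=0$. Integration by parts then gives $\int d^4x\,F_0^{-2}\,\partial\omega_\infty/\partial x_j$.

Put $z=x_3/x_1$ and $z'=x_3/x_2$, so that $Y=Q/(x_1x_2)$. Substitute $x_5=Qa/(\xi x_2)$ and $x_4=Qb/(\xi'x_1)$. Then

$$
F_0=Q\,\Omega,\qquad \Omega=1+a+b+\kappa ab,\qquad \partial F_0/\partial x_5=\xi x_2(1+\kappa b).
$$

The integral over $a$ is a beta function, and that over $b$ is Euler's integral:

$$
\iint_0^\infty\frac{da\,db}{a^\gamma b^{\gamma'}}\Big\{\frac1{\Omega^2},\ \frac{2(1+\kappa b)}{\Omega^3}\Big\}
=\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{\pi\gamma'}{\sin\pi\gamma'}\,\kappa^{\gamma+\gamma'}\big\{h_1,\ \kappa(h_0+\gamma h_1)\big\}.
$$

We used Euler's transformation and the relation $(1+\gamma)\,{}_2F_1(2+\gamma,1+\gamma';2;1-\kappa)=h_0+\gamma h_1$.

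Since $x_1/x_5=T/(\xi'\kappa a)$ and $x_2/x_4=T/(\xi\kappa b)$, the powers of $\kappa$ cancel and the prefactors combine into ${\cal Z}{\cal Z}'$. What remains is (9). This proves Theorem 1. ∎

## 4 Reduction to polylogarithms

We use the following closure property [12]. Let a function be pure of weight $k$, with arguments rational in $v$. Its integral against $d\ln(v-v_0)$ is then pure of weight $k+1$. The new arguments are rational in any further variables if the end points, $v_0$, and the zeros and poles in $v$ of the old arguments and their differences are rational in those variables. A divergent end point gives a polynomial in the logarithm of the cut-off, with pure coefficients.

Assign weight $-2$ to $g/\Delta$ and $g'/\Delta'$, and call a series pure if every term is. We must show that ${\cal Z}{\cal Z}'A_jM_j$ is pure of weight 2.

### 4.1 The integrands

We have

$$
\frac{g\,dz}{R}=\frac g\Delta\,d\ln\frac{z+1/\rho}{z+\rho}.
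$$

Iterating (3) and (4) therefore shows that $u,f,{\cal Z}$ are pure of weight 0, and that $\gamma,Df$ are pure of weight $-1$. The singular points in $z$ are $0,-\rho,-1/\rho$.

The functions $\hat h_0=\kappa h_0$ and $\hat h_1=(\kappa-1)h_1$ obey

$$
d\hat h_1=\hat h_0\,d\ln\kappa,\qquad d\hat h_0=-(\gamma+\gamma')\hat h_0\,d\ln\kappa-\gamma\gamma'\hat h_1\,d\ln(\kappa-1),\tag{22}
$$

with values $\hat h_0=1$, $\hat h_1=0$ at $\kappa=1$. Thus $\hat h_0$ is pure of weight 0 and $\hat h_1$ of weight 1.

In (7) the singular points in $v$ are $0$, $1$, $1+\rho^{\pm1}/z$ and $-\rho'^{\pm1}/z'$. Hence $\Phi$ is pure of weight 0. Replacing $f$ by $Df$ shows that $D\Phi$ is pure of weight $-1$, and so is $D'\Phi$ by symmetry. Up to constants, the arguments and their differences factor into $x_1$, $x_2$ and the linear forms

$$
x_3+ax_1+bx_2,\qquad a\in\{0,\rho,1/\rho\},\quad b\in\{0,\rho',1/\rho'\}.\tag{23}
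$$

### 4.2 Integration at fixed $Y$

Put $Y=2+y+1/y$ with $0<y<1$. The level curve is an arc of the conic $Q=Yx_1x_2$, on which $r=x_2/x_1$ runs from $y$ to $1/y$.

All these conics pass through the four points $(1:0:-\rho^{\pm1})$ and $(0:1:-\rho'^{\pm1})$. Projection from one of them gives a rational parameter on the conic.

The lines $x_1=0$ and $x_2=0$, and every line (23) except $x_3=0$, pass through one of the four points. Their second intersection with the conic is therefore rational in $Y,\rho,\rho'$. The line $x_3=0$ meets the conic at $r=y$ and $r=1/y$. So all singular points on the conic are rational in $y$.

Define one-forms on the arc by $dz\,dz'/z'=dY\,\eta_1$ and $dz\,dz'/(zz')=dY\,\eta_3$. The form $\eta_i$ is the residue on the conic of $d^2x/[x_i(Q-Yx_1x_2)]$. Its only singularities are two simple poles on $x_i=0$. Their residues are $\pm1/\Delta'$ for $i=1$ and $\pm1/(y-1/y)$ for $i=3$.

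Put

$$
K_1=\int\eta_1\,(\gamma-D)\Phi,\qquad K_5=\int\eta_1\,\Phi .
$$

By the closure property, $\Delta'K_1$ and $\Delta'K_5$ are pure of weights 0 and 1, with arguments rational in $y$.

### 4.3 The last integration

**The integrals $M_1$ and $M_5$.** At fixed $Y$ and $z'$ there are two solutions $z_\pm=z'(b\pm\sqrt{b^2-4R'})/(2R')$, where $b=Y-2-2cz'$ and $R'=R'(z')$. Thus

$$
K_5=\int_{b>2\sqrt{R'}}\frac{dz'}{2R'}\sum_\pm\Big(\frac{b}{\sqrt{b^2-4R'}}\pm1\Big)\Phi(z_\pm,z').
$$

The functions $f-1$, $Df$ and $D^2f$ are $O(z^{-1/2})$ for all $z>0$. By (7), both $\Phi-f'(z')$ and $D\Phi$ are $O(X^\varepsilon z^{-1/2})$.

For large $Y$, the range $z'>Y^{1/2}$ contributes $O(Y^{\varepsilon-1/2})$. In the remaining range $b/\sqrt{b^2-4R'}=1+O(1/Y)$ and $z_+\simeq Yz'/R'$. Using (5), we find, uniformly in the couplings,

$$
K_5=\frac{\gamma'}{g'}+O(Y^{-1/3}),\qquad K_1=\frac{\gamma\gamma'}{g'}+O(Y^{-1/3}).\tag{24}
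$$

The constant terms are integrated with (22). With $\kappa_*=4/Y_0$, this gives

$$
\begin{aligned}
TM_1&=\frac{\big[\hat h_0+(\gamma+\gamma')\hat h_1\big]_{\kappa_*}}{g'}+\int_{\kappa_*}^\infty d\kappa\;h_1\Big(K_1-\frac{\gamma\gamma'}{g'}\Big),\\
\xi'M_5&=\frac{\big[\hat h_0+\gamma\hat h_1\big]_{\kappa_*}}{g'}+\int_{\kappa_*}^\infty d\kappa\;(h_0+\gamma h_1)\Big(K_5-\frac{\gamma'}{g'}\Big).
\end{aligned}\tag{25}
$$

Since $h_0,h_1=O(\kappa^{\varepsilon-1})$, these integrals converge uniformly and may be expanded in the couplings. We have $h_0\,d\kappa=\hat h_0\,d\ln\kappa$ and $h_1\,d\kappa=\hat h_1\,d\ln(\kappa-1)$, and $\kappa$ is rational in $y$. Hence $A_1M_1$ and $A_5M_5$ are pure of weight 2. The mirror map gives the same for $j=2,4$.

**The integral $M_3$.** Integration by parts at fixed $r$ gives

$$
\xi\xi'M_3=-\int_4^\infty dY\;\Pi\;\partial_Yh_1,\qquad \Pi(Y)=\int_y^{1/y}\frac{dr}r\,\Phi .\tag{26}
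$$

The bound $|\Phi|\le CX^\varepsilon$ implies $|\Pi|\le C[y(1-y)]^{-\varepsilon}\ln(1/y)$. So (26) converges uniformly, and $\Pi(4)=0$. After expanding in the couplings we integrate by parts back and obtain

$$
TM_3=\int_4^\infty\frac{dY}{Y-Y_0}\,\hat h_1\,\frac{d\Pi}{dY}.
$$

To differentiate $\Pi$, cut the arc at $r_-=ye^{\vartheta}$ and $r_+=1/r_-$:

$$
\frac{d\Pi}{dY}=\lim_{\vartheta\to0}\Big[\int_{r_-}^{r_+}\eta_3\,(D+D')\Phi+\frac{\Phi(r_-)+\Phi(r_+)}{1/y-y}\Big].
$$

The limit commutes with the derivative because each coefficient of $\Phi$ has a convergent expansion in powers and logarithms at the two ends.

By Section 4.2, $(y-1/y)\,d\Pi/dY$ is pure of weight 0, with arguments rational in $y$. Finally,

$$
\frac{dY}{(y-1/y)(Y-Y_0)}=\frac1{y_0-1/y_0}\;d\ln\frac{y-y_0}{y-1/y_0}.
$$

Hence $A_3M_3$ is pure of weight 2.

The coefficient of $(g/\Delta)^{n-1}(g'/\Delta')^{n'-1}$ in ${\cal Z}{\cal Z}'A_jM_j$ therefore has weight $2+2(n+n'-2)=2L$. This proves Theorem 2. ∎
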